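\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vp}{\varepsilon}
\newcommand{\coo}{\mathrm{c}_{00}}
\newcommand{\co}{\mathrm{c}_0}
\newcommand{\Us}{U^{(*)}}
\newcommand{\Vs}{V^{(*)}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Bignorm}[1]{\Bigl\lVert#1\Bigr\rVert}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title[Embedding asymptotic $\ell_p$ spaces]{A short proof of the
  embedding theorem for asymptotic $\ell_p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B20; Secondary 46B03, 46B06, 46B10}

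\begin{document}

\begin{abstract}
  Odell, Schlumprecht and Zs\'ak showed that a separable, reflexive
  space with asymptotic $(V,U)$-tree estimates is both a subspace and
  a quotient of reflexive spaces having finite-dimensional
  decompositions with the same estimates. We give a short,
  self-contained proof based on one explicit norm. It uses neither
  Zippin's theorem nor Tsirelson spaces, and it needs no compatibility
  condition on $V$ and $U$.
\end{abstract}
\maketitle

\section{Introduction}\label{S:1}

Fix $1\le p\le\infty$. A finite-dimensional decomposition (FDD)
$(E_k)$ is \emph{asymptotic $\ell_p$} \cite{MT} if the normalized
block sequences of length $n$ of $(E_k)_{k\ge n}$ are equivalent to
the unit vector basis of $\ell_p^n$, with one constant for all $n$.
For a space $X$ without coordinates the corresponding notion is given
by a game of $n$ rounds \cite{MMT}. In each round the first player
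names a closed subspace of finite codimension, and the second picks a
unit vector in it. The space is \emph{asymptotic $\ell_p$} if the
first player can force these vectors to be equivalent to the unit
vector basis of $\ell_p^n$, again with one constant for all $n$.

Odell, Schlumprecht and Zs\'ak \cite[Section~4]{OSZ1} proved that
every separable, reflexive, asymptotic $\ell_p$ space is a subspace,
and also a quotient, of a reflexive space with an asymptotic $\ell_p$
FDD (Corollary~\ref{C:lp} below). Their main theorem allows a lower
$V$-estimate and an upper $U$-estimate, where $V$ and $U$ have
subsymmetric bases and the Tsirelson spaces associated to $V$ and
$\Us$ satisfy a domination condition. We give a direct proof of that
theorem, without the domination condition (Theorem~\ref{T:main}).

The proof in \cite{OSZ1} follows the method of \cite{OS2}, which was
developed further in \cite{OSZ2}. It starts from Zippin's embedding
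theorem \cite{Z}, converts the hypothesis into Tsirelson estimates on
infinite trees, and imposes the two estimates one after the other, by
a quotient construction and an embedding construction. One must then
show that the second step preserves the first. Later Schlumprecht
\cite{S} reproved Zippin's theorem using overlapping blocks of a
Markushevich basis. Causey combined that construction with his results
on the Szlenk derivations of norming sets to obtain embedding theorems
for asymptotic upper $\co$- and $\ell_p$-estimates \cite{C1,C2}.

The space used here is essentially Schlumprecht's, in dual form, and
the idea of the construction is his. Our observation is that this
space, built with long enough gaps, already satisfies both estimates,
so that it never has to be modified. Its unit ball is the closed convex
hull of vectors which behave exactly like vectors of $X$, and both
estimates pass to the convex hull. We also give brief compactness
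proofs of the facts about the space that we need. Beyond basic
functional analysis we use only the existence of Markushevich bases
and the theorems of Eberlein--\v Smulian and Krein.
Section~\ref{S:2} defines the space and shows that it is reflexive,
Section~\ref{S:3} maps it onto $X$, and Section~\ref{S:4} proves the
estimates and the main theorem.

We now fix the terminology and record two routine facts. Spaces are
real, and $X$ is always infinite-dimensional (a finite-dimensional
space is its own one-term FDD). We write $B_X$ and $S_X$ for the unit
ball and sphere. Intervals are intervals of integers, and $P_I$ is the
coordinate projection onto the interval $I$.

Throughout, $V$ and $U$ have normalized bases $(v_i)$ and $(u_i)$
which are $1$-subsymmetric, that is, $1$-unconditional and
isometrically equivalent to their subsequences. The biorthogonal
functionals $(v_i^*)$ form a basis of the same kind for their closed
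span $\Vs$, and $V^{(*)(*)}=V$.

\begin{defin}
  Let $C\ge1$. Vectors $x_1,\dots,x_n$ \emph{satisfy the
  $C$-$(V,U)$-inequalities} if
  \[
  \frac1C\Bignorm{\sum_{i=1}^n\norm{x_i}v_i}
  \le\Bignorm{\sum_{i=1}^n x_i}
  \le C\Bignorm{\sum_{i=1}^n\norm{x_i}u_i}.
  \]
  By subsymmetry, inserting or deleting zero vectors makes no
  difference. An FDD $(E_k)$ \emph{satisfies asymptotic
  $C$-$(V,U)$-estimates} if, for each $n$, these inequalities hold for
  all block sequences $(x_i)_{i=1}^n$ of $(E_k)_{k\ge n}$.
\end{defin}

A \emph{tree of length $n$} in $X$ is a family $(x_\alpha)$ indexed by
the non-empty, strictly increasing sequences in $\N$ of length at most
$n$. Its \emph{nodes} are the sequences $(x_{(\alpha,l)})_l$, where
$\alpha$ has length $0,\dots,n-1$, and its \emph{branches} are the
sequences $(x_{(l_1,\dots,l_i)})_{i=1}^n$. It is \emph{normalized} if
it lies in $S_X$, and \emph{weakly null} if all its nodes are.

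\begin{defin}
  A reflexive space $X$ \emph{satisfies asymptotic $C$-$(V,U)$-tree
  estimates} if each normalized, weakly null tree of finite length in
  $X$ has a branch $(x_i)$ with
  $\norm{\sum a_ix_i}\ge C^{-1}\norm{\sum a_iv_i}$ for all scalars
  $(a_i)$, and a branch $(x_i')$ with
  $\norm{\sum a_ix_i'}\le C\norm{\sum a_iu_i}$ for all scalars
  $(a_i)$.
\end{defin}

In both definitions we omit $C$ when its value is unimportant. The
following duality goes back to Prus \cite{P} and also appears in
\cite{OSZ1}.

\begin{prop}\label{P:dual}
  If an FDD $(E_k)$ of a reflexive space $Z$ satisfies asymptotic
  $(V,U)$-estimates, then the dual FDD $(E_k^*)$ of $Z^*$ satisfies
  asymptotic $(\Us,\Vs)$-estimates.
\end{prop}
\begin{proof}
  Let $C$ be the constant of the estimates and $K=\sup_I\norm{P_I}$.
  Let $(f_i)_{i=1}^n$ be a block sequence supported in adjacent
  intervals $I_1<\dots<I_n$ with union $I\subset[n,\infty)$, and put
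  $f=\sum f_i$. For $z\in B_Z$,
  \[
  f(z)\le\sum\norm{f_i}\,\norm{P_{I_i}z}
  \le\Bignorm{\sum\norm{f_i}v_i^*}\cdot C\norm{P_Iz}
  \le CK\Bignorm{\sum\norm{f_i}v_i^*}.
  \]
  Next take $z_i\in B_Z$ with $f_i(z_i)=\norm{f_i}$. If
  $\norm{\sum a_iu_i}\le1$, then $z=\sum a_iP_{I_i}z_i$ has norm at
  most $CK$, and $f(z)=\sum a_i\norm{f_i}$. Taking the supremum over
  $(a_i)$ gives $\norm{\sum\norm{f_i}u_i^*}\le CK\norm f$.
\end{proof}

\begin{prop}\label{P:sub}
  If a reflexive space $X$ embeds into a space with an FDD $(E_k)$
  satisfying asymptotic $(V,U)$-estimates, then $X$ satisfies
  asymptotic $(V,U)$-tree estimates.
\end{prop}
\begin{proof}
  Let $C$ be the constant of the estimates, and let $J$ be an
  embedding with $\norm x\le\norm{Jx}\le D\norm x$. Operators of
  finite rank take weakly null sequences to norm null ones. So in a
  normalized, weakly null tree of length $n$ we can choose, level by
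  level, a branch $(x_i)$ and a block sequence $(z_i)$ of
  $(E_k)_{k\ge n}$ with $\norm{Jx_i-z_i}\le1/(4Cn)$. Then
  $\frac12\le\norm{z_i}\le2D$ and
  $\norm{\sum a_i(Jx_i-z_i)}\le\max|a_i|/(4C)$. Since $\max|a_i|$
  exceeds neither $\norm{\sum a_iv_i}$ nor $\norm{\sum a_iu_i}$, the
  branch satisfies both estimates with constant $4CD$.
\end{proof}

\section{The space $Y(g,N)$}\label{S:2}

From now on $X$ is separable and reflexive. Like every separable
space, it has a \emph{Markushevich basis}: a biorthogonal system
$(e_i,e_i^*)_{i\in\N}$ such that the $e_i$ have dense span and the
$e_i^*$ separate points \cite[Section~1.f]{LT}. Fix one, and for
$m\ge0$ put
\[
R_mx=\sum_{i\le m}e_i^*(x)e_i,\qquad H_m=R_m(X),\qquad X_m=\ker R_m.
\]
The projections $R_m$ need not be uniformly bounded. We have, however,
that
\begin{equation}\label{E:null}
  \text{a bounded sequence with $x_l\in X_l$ for all $l$ is weakly
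  null,}
\end{equation}
since $X$ is reflexive and every $e_i^*$ vanishes at each weak cluster
point.

A \emph{gap function} is a strictly increasing map
$g\colon\N_0\to\N_0$ with $g(0)=0$ such that, for all $m$,
\begin{equation}\label{E:gap}
  \norm x\le2\norm{x+y}\qquad\text{for }x\in H_m,\ y\in X_{g(m)}.
\end{equation}
For each $m$ this holds as soon as $g(m)$ is large enough. Otherwise
there would be $x_l\in S_{H_m}$ and $y_l\in X_l$ with
$\norm{x_l+y_l}<\frac12$ for all $l$. By \eqref{E:null} and the
compactness of $S_{H_m}$, a subsequence of $(x_l+y_l)$ would then
converge weakly to a unit vector, which is impossible.

Let $g$ be a gap function, and let $N=(N_k)_{k\ge0}$ be integers with
$N_0=0$ and $N_k>g(N_{k-1})$. Put
\begin{gather*}
  X(a,b)=X_{g(a)}\cap H_b=\spa\{e_i: g(a)<i\le b\},\\
  \cT=\big\{(t_k)_{k\ge0}: t_0=0\text{ and }
  t_k\in(N_{k-1},N_k]\text{ for }k\ge1\big\}.
\end{gather*}

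\begin{defin}
  For $t\in\cT$ let $W_t$ be the vector space of finitely supported
  sequences $(x_k)_{k\ge1}$ with $x_k\in X(t_{k-1},t_k)$ for all $k$.
  A \emph{string} is a sequence which belongs to some $W_t$.
\end{defin}

Let $G_k$ be the largest of the spaces $X(t_{k-1},t_k)$, $t\in\cT$,
obtained by taking $t_{k-1}$ minimal and $t_k=N_k$. It is
finite-dimensional and contains $e_{N_k}$. Let $\coo(\oplus G_k)$ be
the space of finitely supported sequences $y=(y_k)$ with $y_k\in G_k$.
Those with a single non-zero term are strings, so each such $y$ is a
finite sum of strings. Define $Qy=\sum_k y_k\in X$ and
\begin{equation}\label{E:norm}
  \norm y_Y=\inf\Big\{\sum_{j=1}^r\norm{Qs_j}:\
  r\in\N,\ y=\sum_{j=1}^r s_j,\ \text{each $s_j$ is a string}\Big\}.
\end{equation}
The next lemma is the counterpart of \cite[Proposition~3.3]{S}.

\begin{lem}\label{L:basic}
  Let $y\in\coo(\oplus G_k)$.
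  \begin{enumerate}
  \item[a)] $\norm{Qy}\le\norm y_Y$, with equality if $y$ is a string.
  \item[b)] For each interval $I$, the projection $P_I$ maps every
    $W_t$ into itself, and $\norm{P_Iy}_Y\le4\norm y_Y$.
  \item[c)] If $s_1,s_2,\dots$ are finitely or infinitely many
    strings, and $s_j$ is supported in $(a_j,b_j]$, where
    $0\le a_1\le b_1<a_2\le b_2<\dots$, then all the $s_j$ lie in a
    single $W_t$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Part (a) is immediate from \eqref{E:norm}, and the invariance in (b)
  is clear. If $s=(x_k)\in W_t$, then $\sum_{k\le n}x_k\in H_{t_n}$
  and $\sum_{k>n}x_k\in X_{g(t_n)}$. By \eqref{E:gap},
  $\norm{\sum_{k\le n}x_k}\le2\norm{Qs}$ for all $n$. Hence
  $\norm{QP_Is}\le4\norm{Qs}$, and (b) follows from \eqref{E:norm}.

  For (c), note that the condition $s_j\in W_t$ involves only the
  $t_k$ with $k\in[a_j,b_j]$. These intervals are disjoint and $\cT$
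  is a product set, so all the conditions can be met at once.
\end{proof}

By (a) and (b), $\norm{y_k}\le4\norm y_Y$ for all $k$, so
\eqref{E:norm} defines a norm. Let $Y=Y(g,N)$ be the completion. By
(b), $(G_k)$ is an FDD of $Y$. By (a), $Q$ extends to an operator
$Q\colon Y\to X$ of norm one which is an isometry on each
$\overline{W_t}$. Rescaling the strings in \eqref{E:norm} shows that
\begin{equation}\label{E:conv}
  y\in\conv\{s: s\text{ is a string},\ \norm s\le\lambda\}
  \qquad\text{if }y\in\coo(\oplus G_k),\ \norm y<\lambda .
\end{equation}

\begin{prop}\label{P:refl}
  The space $Y(g,N)$ is reflexive.
\end{prop}
\begin{proof}
  By \eqref{E:conv}, $B_Y$ is the closed convex hull of the strings it
  contains. The theorems of Eberlein--\v Smulian and Krein
  \cite[Section~V.6]{DS} say that a set in which every sequence has a
  weakly convergent subsequence has a weakly compact closed convex
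  hull. It is therefore enough to find such a subsequence in any
  bounded sequence of strings $s_n\in W_{t^{(n)}}$.

  As $\cT$ is a product of finite sets, we may assume that $t^{(n)}$
  converges coordinatewise to some $t\in\cT$. After passing to a
  further subsequence, there are $k_1<k_2<\dots$ such that
  $t^{(n)}_k=t_k$ for $k\le k_n$, and $s_n$ is supported in
  $[1,k_{n+1}-1]$. Write
  \[
  s_n=P_{[1,k_n]}s_n+P_{(k_n,\,k_{n+1}-1]}s_n .
  \]
  The first summands all lie in $W_t$. By Lemma~\ref{L:basic}~(c), the
  second summands all lie in a single $W_{t'}$. Both sequences are
  bounded, and $\overline{W_t}$ and $\overline{W_{t'}}$ are reflexive,
  being isometric to subspaces of $X$. So both converge weakly along a
  common subsequence.
\end{proof}

\section{A quotient theorem}\label{S:3}

We next choose $N$, leaving $g$ free for use in Section~\ref{S:4}.

\begin{thm}\label{T:onto}
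  For every gap function $g$ there is a sequence $N$ for which
  $Q\colon Y(g,N)\to X$ is onto.
\end{thm}

The proof perturbs a given vector so as to open infinitely many gaps
in its support. This is a form of Johnson's blocking argument
\cite{J}; compare \cite[Lemmas 3.1 and~3.2]{S}.

\begin{proof}
  For $j\ge0$ consider the closed subspace of finite codimension
  \[
  L_j=H_j+X_{g(j)}=\{x\in X: e_i^*(x)=0\text{ for }j<i\le g(j)\}.
  \]
  Suppose that $N_{k-1}$ has been chosen. Put $m=g(N_{k-1})$ and
  $\delta=2^{-k-1}/(1+\norm{R_m})$. The sets
  $\{x:\dist(x,L_j)<\delta\}$, $j>m$, are weakly open because $X/L_j$
  is finite-dimensional. They cover $X$ because $H_j\subset L_j$. By
  weak compactness there is $N_k>m$ such that those with $j\le N_k$
  cover $2B_X$. Thus for $x\in2B_X$ there are $j\in(m,N_k]$ and
  $w\in X$ with $\norm w<\delta$ and $x-w\in L_j$. Since
  $R_mw\in H_m\subset L_j$, the vector $r=w-R_mw$ satisfies
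  \begin{equation}\label{E:cut}
    x-r\in L_j,\qquad r\in X_{g(N_{k-1})},\qquad\norm r\le2^{-k-1}.
  \end{equation}
  This completes the choice of $N$.

  Let $x\in B_X$. For $k=1,2,\dots$ apply \eqref{E:cut} to
  $x-r_1-\dots-r_{k-1}\in2B_X$, and call the resulting index and
  vector $t_k$ and $r_k$. With $t_0=0$ we get $t\in\cT$. Put
  $x'=x-\sum_k r_k$, so that $\norm{x-x'}\le\frac12$. For $l>k$ we
  have $r_l\in X_{g(N_k)}\subset L_{t_k}$. Hence $x'\in L_{t_k}$, that
  is,
  \[
  x'-R_{t_k}x'\in X_{g(t_k)}\qquad\text{for all }k\ge0 .
  \]
  It follows from \eqref{E:gap} that
  $\norm{R_{t_k}x'}\le2\norm{x'}\le3$, and then from \eqref{E:null}
  that $R_{t_k}x'\to x'$ weakly. It also follows that
  $x_k=R_{t_k}x'-R_{t_{k-1}}x'$ belongs to $X(t_{k-1},t_k)$. So
  $(x_1,\dots,x_k,0,0,\dots)$ is a string with image $R_{t_k}x'$, and
  its norm is at most $3$. Thus $x'$ is in the weak closure of
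  $Q(3B_Y)$, and for every $x^*\in X^*$
  \[
  |x^*(x)|\le3\norm{Q^*x^*}+\tfrac12\norm{x^*}.
  \]
  Taking the supremum over $x\in B_X$ gives
  $\norm{x^*}\le6\norm{Q^*x^*}$. Hence $Q$ is onto.
\end{proof}

\section{Asymptotic estimates}\label{S:4}

It remains to choose $g$. The following lemma is a version of the
familiar passage from finite trees to skipped blocks
(cf.~\cite{MMT,KOS,OS1}).

\begin{lem}\label{L:gap}
  If $X$ satisfies asymptotic $C$-$(V,U)$-tree estimates, then there
  is a gap function $g$ with the following property. Whenever
  $n-1\le m_0<m_1<\dots<m_n$ and $x_i\in X(m_{i-1},m_i)$ for
  $1\le i\le n$, the vectors $x_1,\dots,x_n$ satisfy the
  $2C$-$(V,U)$-inequalities.
\end{lem}
\begin{proof}
  For $n\ge2$ let $F$ be either of the following functions of
  $(x_1,\dots,x_n)\in(S_X)^n$:
  \[
  \max_{\norm{\sum a_iv_i}=1}\Big(\frac1C-\Bignorm{\sum_{i=1}^n
    a_ix_i}\Big),\qquad
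  \max_{\norm{\sum a_iu_i}=1}\Big(\Bignorm{\sum_{i=1}^n
    a_ix_i}-C\Big).
  \]
  Then $F$ is bounded and $1$-Lipschitz in each variable. By
  hypothesis, every normalized, weakly null tree of length $n$ has a
  branch on which $F\le0$. Put $F_n=F$ and, for $i=n,\dots,1$,
  \[
  F_{i-1}(x_1,\dots,x_{i-1})=\lim_{l\to\infty}\
  \sup_{x\in S_{X_l}}F_i(x_1,\dots,x_{i-1},x).
  \]
  The suprema decrease with $l$. By induction they and their limit are
  $1$-Lipschitz in each variable, so the convergence is uniform on
  compact sets.

  If $F_{i-1}(x_1,\dots,x_{i-1})>0$, then for each $l$ there is an
  $x\in S_{X_l}$ with $F_i(x_1,\dots,x_{i-1},x)>0$, and by
  \eqref{E:null} these vectors form a weakly null sequence. So if the
  number $F_0$ were positive, we could build, level by level, a
  normalized, weakly null tree with $F>0$ on every branch. Hence
  $F_0\le0$.

  Put $g(0)=0$. For $m\ge1$ choose $g(m)>g(m-1)$ so large that
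  \eqref{E:gap} holds and that
  \begin{equation}\label{E:step}
    F_i(x_1,\dots,x_i)\le F_{i-1}(x_1,\dots,x_{i-1})+\frac1{2Cn}
  \end{equation}
  for all $2\le n\le m+1$, both functions $F$, all $1\le i\le n$, and
  all $x_1,\dots,x_{i-1}\in S_{H_m}$ and $x_i\in S_{X_{g(m)}}$. This
  is possible because $S_{H_m}$ is compact and only finitely many
  functions are involved.

  Let $(x_i)$ be as in the statement. Deleting each zero vector $x_i$
  together with $m_i$, we may assume that no $x_i$ is zero. We may
  also assume that $n\ge2$. Apply \eqref{E:step} to the normalized
  vectors, with $m=m_{i-1}$, and sum over $i$. For both functions we
  obtain $F(x_1/\norm{x_1},\dots,x_n/\norm{x_n})\le1/(2C)$, which
  gives the $2C$-$(V,U)$-inequalities.
\end{proof}

These inequalities hold equally for the pieces of a string, and
convexity carries them to all of $Y$. For the upper estimate a similar
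use of convex hulls occurs in \cite[Section~3]{CL}.

\begin{prop}\label{P:est}
  If $g$ is as in Lemma~\ref{L:gap}, then for every $N$ the FDD
  $(G_k)$ of $Y(g,N)$ satisfies asymptotic $20C$-$(V,U)$-estimates.
\end{prop}
\begin{proof}
  Let $(y_i)_{i=1}^n$ be a block sequence of $(G_k)_{k\ge n}$. Choose
  $n-1=k_0<k_1<\dots<k_n$ so that $y_i$ is supported in
  $I_i=(k_{i-1},k_i]$, and put $I=(k_0,k_n]$. If $s\in W_t$, then
  $QP_{I_i}s\in X(t_{k_{i-1}},t_{k_i})$ and $t_{k_0}\ge k_0=n-1$.
  Since $Q$ is an isometry on $W_t$, Lemma~\ref{L:gap} shows that for
  every string $s$
  \begin{equation}\label{E:string}
    \frac1{2C}\Bignorm{\sum_{i=1}^n\norm{P_{I_i}s}v_i}
    \le\norm{P_Is}
    \le2C\Bignorm{\sum_{i=1}^n\norm{P_{I_i}s}u_i}.
  \end{equation}

  For the lower estimate, consider
  $\rho(y)=\norm{\sum_i\norm{P_{I_i}y}v_i}$. This is a seminorm, since
  $(v_i)$ is $1$-unconditional. On strings,
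  $\rho(s)\le2C\norm{P_Is}\le8C\norm{Qs}$. Hence, by \eqref{E:norm},
  $\rho(y)\le8C\norm y$ for all $y\in\coo(\oplus G_k)$. In particular
  \[
  \Bignorm{\sum_{i=1}^n\norm{y_i}v_i}\le8C\Bignorm{\sum_{i=1}^n y_i}.
  \]

  For the upper estimate, let $A_i$ be the set of strings supported in
  $I_i$ of norm at most $5\norm{y_i}$. Using \eqref{E:conv} with
  $\lambda=\frac54\norm{y_i}$ and applying $P_{I_i}$, we see that
  $y_i\in\conv A_i$. Let $M$ be the set of odd, or the set of even,
  integers in $[1,n]$. Then
  \[
  \sum_{i\in M}y_i\in\sum_{i\in M}\conv A_i
  =\conv\Big(\sum_{i\in M}A_i\Big).
  \]
  By Lemma~\ref{L:basic}~(c) each element of $\sum_{i\in M}A_i$ is a
  string. It is supported in $I$, so by \eqref{E:string} its norm is
  at most $10C\norm{\sum_{i=1}^n\norm{y_i}u_i}$. The same bound
  therefore holds for $\sum_{i\in M}y_i$. Adding the odd and even
  parts, we get
  \[
  \Bignorm{\sum_{i=1}^n y_i}\le20C\Bignorm{\sum_{i=1}^n\norm{y_i}u_i}.
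  \qedhere
  \]
\end{proof}

The main theorem now follows by duality.

\begin{thm}\label{T:main}
  Let $X$ be separable and reflexive, and let $V$ and $U$ be any two
  spaces with normalized, $1$-subsymmetric bases. Then these four
  conditions are equivalent.
  \begin{enumerate}
  \item[a)] Asymptotic $(V,U)$-tree estimates hold in $X$.
  \item[b)] Some reflexive space with an FDD satisfying asymptotic
    $(V,U)$-estimates contains an isomorphic copy of $X$.
  \item[c)] Some reflexive space with an FDD satisfying asymptotic
    $(V,U)$-estimates has a quotient isomorphic to $X$.
  \item[d)] Asymptotic $(\Us,\Vs)$-tree estimates hold in $X^*$.
  \end{enumerate}
\end{thm}
\begin{proof}
  ``(a)$\Rightarrow$(c)'' Choose $g$ by Lemma~\ref{L:gap} and then $N$
  by Theorem~\ref{T:onto}. The space $Y(g,N)$ maps onto $X$. It is
  reflexive by Proposition~\ref{P:refl}, and its FDD has the required
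  estimates by Proposition~\ref{P:est}.

  \noindent``(c)$\Rightarrow$(d)'' If $Z$ is the space in (c), then
  $X^*$ embeds into $Z^*$. Apply Propositions~\ref{P:dual}
  and~\ref{P:sub}.

  \noindent``(d)$\Rightarrow$(b)'' By the first implication, applied
  to $X^*$ and the pair $(\Us,\Vs)$, some reflexive space $Y$ with an
  FDD satisfying asymptotic $(\Us,\Vs)$-estimates maps onto $X^*$.
  Then $X=X^{**}$ embeds into $Y^*$, whose FDD satisfies asymptotic
  $(V,U)$-estimates by Proposition~\ref{P:dual}.

  \noindent``(b)$\Rightarrow$(a)'' This is Proposition~\ref{P:sub}.
\end{proof}

\begin{remark}
  The quotient and the embedding can be made isometric. Indeed,
  $Q(6B_Y)$ is closed by reflexivity, so it contains $B_X$ by the last
  inequality in the proof of Theorem~\ref{T:onto}. Thus $Q$ maps the
  unit ball of the equivalent norm $\max\{\norm y/6,\norm{Qy}\}$
  exactly onto $B_X$.
\end{remark}

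The remaining main results of \cite[Section~4]{OSZ1} are special
cases. For $U=\ell_1$ the upper estimates are the triangle inequality,
and we obtain the one-sided theorem.

\begin{cor}\label{C:lower}
  A separable, reflexive space with asymptotic $V$-lower tree
  estimates is a subspace, and a quotient, of reflexive spaces whose
  FDDs satisfy asymptotic $V$-lower estimates.
\end{cor}

Next take $V=\ell_p$ and $U=\ell_q$, reading $\co$ for $\ell_\infty$.

\begin{cor}\label{C:pq}
  Let $1\le q\le p\le\infty$, with conjugate exponents $q'$ and $p'$.
  The separable, reflexive spaces with asymptotic
  $(\ell_p,\ell_q)$-tree estimates are exactly the subspaces, and
  exactly the quotients, of reflexive spaces with an FDD satisfying
  asymptotic $(\ell_p,\ell_q)$-estimates. They are also exactly the
  separable, reflexive spaces whose duals satisfy asymptotic
  $(\ell_{q'},\ell_{p'})$-tree estimates.
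\end{cor}

\begin{remark}
  The tree estimates may be replaced by the corresponding estimates in
  the game described in Section~\ref{S:1}. The distance from the terms
  of a normalized, weakly null sequence to the unit sphere of a closed
  subspace of finite codimension tends to $0$. So, given a strategy
  for the first player and $\vp>0$, every normalized, weakly null tree
  of length $n$ has a branch which is termwise within $\vp$ of an
  outcome of that strategy. Conversely, let $g$ be as in
  Lemma~\ref{L:gap} and $m_0=n$. In round $i$ the first player names
  $X_{g(m_{i-1})}$, and then selects $m_i>m_{i-1}$ so that the reply
  is within $\vp$ of a unit vector of $X(m_{i-1},m_i)$. With
  $\vp=1/(4Cn)$, either perturbation at most doubles the constant, as
  in Proposition~\ref{P:sub}.
\end{remark}

The case $p=q$ is the answer given in \cite{OSZ1} to
\cite[Problem~5.4]{OS1}.

\begin{cor}\label{C:lp}
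  For $1\le p\le\infty$, every separable, reflexive, asymptotic
  $\ell_p$ space is a subspace, and a quotient, of reflexive spaces
  with asymptotic $\ell_p$ FDDs.
\end{cor}

\begin{thebibliography}{OSZ2}

\bibitem[C1]{C1} R.~M.~Causey, \emph{Concerning summable Szlenk
  index}, arXiv:1707.08170.

\bibitem[C2]{C2} R.~M.~Causey, \emph{Concerning $q$-summable Szlenk
  index}, arXiv:1801.00033.

\bibitem[CL]{CL} R.~M.~Causey and G.~Lancien, \emph{Universality,
  complexity and asymptotically uniformly smooth Banach spaces},
  arXiv:2203.13128.

\bibitem[DS]{DS} N.~Dunford and J.~T.~Schwartz, \emph{Linear
  Operators, Part I}, Interscience, New York (1958).

\bibitem[J]{J} W.~B.~Johnson, \emph{On quotients of $L_p$ which are
  quotients of $\ell_p$}, Compositio Math. \textbf{34} (1977), 69--89.

\bibitem[KOS]{KOS} H.~Knaust, E.~Odell and Th.~Schlumprecht, \emph{On
  asymptotic structure, the Szlenk index and UKK properties in Banach
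  spaces}, Positivity \textbf{3} (1999), 173--199.

\bibitem[LT]{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical
  Banach Spaces I}, Springer-Verlag (1977).

\bibitem[MMT]{MMT} B.~Maurey, V.~D.~Milman and N.~Tomczak-Jaegermann,
  \emph{Asymptotic infinite-dimensional theory of Banach spaces},
  Oper. Theory Adv. Appl. \textbf{77} (1995), 149--175.

\bibitem[MT]{MT} V.~D.~Milman and N.~Tomczak-Jaegermann,
  \emph{Asymptotic $\ell_p$ spaces and bounded distortions}, Contemp.
  Math. \textbf{144} (1993), 173--195.

\bibitem[OS1]{OS1} E.~Odell and Th.~Schlumprecht, \emph{Trees and
  branches in Banach spaces}, Trans. Amer. Math. Soc. \textbf{354}
  (2002), 4085--4108.

\bibitem[OS2]{OS2} E.~Odell and Th.~Schlumprecht, \emph{A universal
  reflexive space for the class of uniformly convex Banach spaces},
  Math. Ann. \textbf{335} (2006), 901--916.

\bibitem[OSZ1]{OSZ1} E.~Odell, Th.~Schlumprecht and A.~Zs\'ak,
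  \emph{On the structure of asymptotic $\ell_p$ spaces}, Q. J. Math.
  \textbf{59} (2008), 85--122; arXiv:math/0603063.

\bibitem[OSZ2]{OSZ2} E.~Odell, Th.~Schlumprecht and A.~Zs\'ak,
  \emph{A new infinite game in Banach spaces with applications},
  arXiv:0706.0651.

\bibitem[P]{P} S.~Prus, \emph{Finite-dimensional decompositions of
  Banach spaces with $(p,q)$-estimates}, Dissertationes Math.
  \textbf{263} (1987).

\bibitem[S]{S} Th.~Schlumprecht, \emph{On Zippin's Embedding Theorem
  of Banach spaces into Banach spaces with bases}, Adv. Math.
  \textbf{274} (2015), 833--880; arXiv:1408.3311.

\bibitem[Z]{Z} M.~Zippin, \emph{Banach spaces with separable duals},
  Trans. Amer. Math. Soc. \textbf{310} (1988), 371--379.

\end{thebibliography}
\end{document}
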